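\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\wh}{\widehat}
\newcommand*{\ol}{\overline}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand*{\wto}{\xrightarrow[]{w}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title{Exit times of the Euler scheme\\ at degenerate boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether the Euler scheme approximates the time at which a diffusion is
absorbed at a degenerate boundary was left open by Chigansky and Klebaner,
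already for the CEV diffusion. We prove that it does so for \emph{every}
one-dimensional driftless SDE with a locally bounded Borel coefficient
satisfying the Engelbert--Schmidt conditions. This follows from two
functional limit theorems in arbitrary dimension. The first treats
time-changed Brownian motions in arbitrary open sets and needs no assumption
at the boundary. The second treats general Borel diffusion matrices in convex
domains under a Monge--Amp\`ere condition, which in dimension one is Feller's
test. Both rest on an entropy inequality that replaces the usual estimate of
the local error. Examples show that the one-dimensional statement fails for
coin tossing increments and for equations with drift, and that its analogue
for general matrices fails in the plane. We apply the results to the
Wright--Fisher and SABR models and find the leading term of the bias for the
CEV diffusion with exponent in $(1/2,1)$, which is of order $h\log(1/h)$.
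\end{abstract}

\section*{Introduction}
This article is about the time at which the Euler scheme leaves the state
space of a Stochastic Differential Equation (SDE) whose diffusion coefficient
may vanish at the boundary. To explain the problem we begin with
\begin{equation}\label{eq:1d}
dY_t=\eta(Y_t)\,dW_t
\end{equation}
in $(0,\infty)$, with absorption at $0$. There is a weak solution, unique in
law, under the Engelbert--Schmidt conditions: $\eta$ is Borel, has no zeros in
$(0,\infty)$, and $\eta^{-2}$ is locally integrable there (see \cite{ES} or
Theorem~5.5.7 in \cite{KS}). Let $X^h$ be the Euler scheme with step size $h$
and let $H_0$ be the hitting time of zero. We ask whether
\begin{equation}\label{eq:question}
H_0(X^h)\wto H_0(Y),\qquad h\to0.
\end{equation}
The functional $H_0$ is discontinuous at every absorbed path, so
\eqref{eq:question} cannot be deduced from $X^h\wto Y$ by the continuous
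mapping theorem. The scheme could follow $Y$ to a small neighborhood of zero,
where its steps are tiny, and then stay there for a long time.

Chigansky and Klebaner \cite{CK} studied this question for the Constant
Elasticity of Variance (CEV) diffusion, where $\eta(y)=y^p$ with
$p\in[1/2,1)$ and a linear drift is allowed. They proved convergence for the
hitting time of a level $h^\beta$ and left \eqref{eq:question} open. Kruse and
Urusov \cite{KU} obtained \eqref{eq:question} for the driftless CEV diffusion
after replacing the Gaussian increments by coin tosses and truncating the
steps near zero. Their main result is that the exit times of every
one-dimensional diffusion are approximated by the EMCEL scheme of \cite{AKU}.
Each step of that scheme is computed from the speed measure, so that the
diffusion needs the right expected time to perform it. The Euler scheme has no
such property. For irregular $\eta$, or close to the boundary, the expected
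time can differ from $h$ by an arbitrary factor.

Our first result is that the Euler scheme works nevertheless:
\eqref{eq:question} holds, jointly with the convergence of the paths, whenever
$\eta$ satisfies the Engelbert--Schmidt conditions and is locally bounded in
$(0,\infty)$. Nothing is assumed near zero. Without local boundedness the
paths may fail to converge, but if they converge, then so do the exit times.
The same holds for \eqref{eq:1d} with a scalar $\eta$ in every open subset of
$\R^d$ (Theorem~\ref{th:scalar}).

Our second result, Theorem~\ref{th:matrix}, concerns a general Borel diffusion
matrix $a$ in a convex domain. It also covers the exit time observed on the
time grid only. The main assumption is that the inequality
$\det\nabla^2u\ge1/\det a$ has a convex solution vanishing at the boundary. In
dimension one this just says that the boundary is accessible. In particular,
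we settle the question of \cite{CK} in its original form.

The idea behind both results is the following. If $\xi_k$ is the $k$th
position of the scheme, then $\eta^2(\xi_k)/\eta^2(\xi_{k+1})$ measures by how
much the scheme slows down in one step. An entropy inequality bounds the
expected logarithm of this ratio by a constant plus the time, in units of $h$,
that the diffusion spends on the same piece of Brownian path. The logarithms
telescope. Hence the scheme cannot be much slower than the diffusion on
average, however wrong its individual steps are.

Let us describe further earlier work. For smooth domains and coefficients that
do not degenerate in the normal direction, the error of the killed Euler
scheme is analyzed in \cite{Gobet} and \cite{GM}, and the $L^1$ error of the
exit time in \cite{BGG}. Absorption times of Markov chains from population
genetics are treated in \cite{Ethier}. Convergence of the Euler paths is
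proved in \cite{AKL} for the CEV diffusion and in \cite{GK}, \cite{Yan} and
\cite{TT} for various classes of non-Lipschitz, discontinuous or degenerate
coefficients. From \cite{KU} we take the strategy of embedding the scheme into
a continuous process and bounding the exit time from each side separately. The
use of Monge--Amp\`ere inequalities to bound occupation times is due to
Aleksandrov and Krylov (see Chapter~2 in \cite{Krylov}). Killing by a
potential was used in \cite{HN} to compare Brownian motion with a random walk
of variable step length, in a different problem.

\smallskip
Section~\ref{sec:scheme} introduces the scheme. Section~\ref{sec:main} states
the two theorems, which are proved in Sections~\ref{sec:scalar}
and~\ref{sec:matrix}. Section~\ref{sec:counter} contains the counterexamples
and Section~\ref{sec:appl} the applications.

\section{Approximation scheme}\label{sec:scheme}
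Let $D\subseteq\R^d$ be open and fix $x\in D$. For a continuous path $Z$ put
\[
H_D(Z)=\inf\{t\ge0:Z_t\notin D\}\in[0,\infty].
\]
The space $C([0,\infty),\R^d)$ carries the topology of locally uniform
convergence, for which $H_D$ is lower semicontinuous. The space $[0,\infty]$
carries its usual compact topology.

Let $b\colon D\to\R^d$ and $\sigma\colon D\to\R^{d\times d}$ be Borel
functions. We extend them by zero outside $D$ and put
$a=\sigma\sigma^{\top}$. By a \emph{solution} of
\begin{equation}\label{eq:sde}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x,
\end{equation}
we mean a weak solution that is constant after $H_D(Y)$. For $h>0$ write
$\kappa(t)=h\lfloor t/h\rfloor$. The \emph{Euler scheme} is
\begin{equation}\label{eq:euler}
X^h_t=x+\int_0^tb(X^h_{\kappa(s)})\,ds+\int_0^t\sigma(X^h_{\kappa(s)})\,dW_s.
\end{equation}
It has two exit times, namely $H_D(X^h)$ and the \emph{grid exit time}
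\[
\wh H^h=\inf\{kh:k\in\N,\ X^h_{kh}\notin D\}\ge H_D(X^h).
\]
The scheme is constant after $\wh H^h$. If $D$ is convex, then the exit time
of the linear interpolation of $(X^h_{kh})_{k\ge0}$ differs from $\wh H^h$ by
at most $h$. We write $E_y$ for the expectation when the starting point
is~$y$.

\begin{ex}[Time-changed Brownian motion]\label{ex:tc}
Let $b=0$ and $\sigma=\eta\,\mathrm{Id}$ with a Borel function
$\eta\colon D\to(0,\infty)$. For a Brownian motion $B$ started at $x$ put
\[
\zeta=H_D(B),\qquad A_s=\int_0^s\eta^{-2}(B_v)\,dv\quad(0\le s\le\zeta),
\qquad\gamma_t=\zeta\wedge\inf\{s\le\zeta:A_s\ge t\}.
\]
Under Condition~(T) below, $\gamma$ is finite and continuous, and
$Y_t=B_{\gamma_t}$ is a solution of \eqref{eq:sde} with $H_D(Y)=A_\zeta$.
\end{ex}

\section{Main results}\label{sec:main}
The first condition refers to Example~\ref{ex:tc}. It says that $Y$ neither
gets stuck inside $D$ nor escapes to infinity in finite time.

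\paragraph{Condition~(T)}
Almost surely, $A_s<\infty$ for all $s<\zeta$, and $A_\zeta=\infty$ on
$\{\zeta=\infty\}$.

\medskip
For $d=1$ this follows from the Engelbert--Schmidt conditions (see Section~5.5
in \cite{KS}). For $d\ge2$ it holds, for instance, if $D$ is bounded and
$\eta^{-2}\in L^q_{\mathrm{loc}}(D)$ for some $q>d/2$.

\begin{theo}\label{th:scalar}
In the setting of Example~\ref{ex:tc}, let $D$ be an arbitrary open set and
assume Condition~(T). Let $\ol X^h$ be the Euler scheme stopped at $H_D(X^h)$.
\begin{enumerate}[(i)]
\item For all $t\ge0$,
$\limsup_{h\to0}P(H_D(X^h)\ge t)\le P(H_D(Y)\ge t)$.
\item If $\ol X^h\wto Y$, then
\begin{equation}\label{eq:joint1}
(H_D(X^h),\ol X^h)\wto(H_D(Y),Y),\qquad h\to0.
\end{equation}
\item If $\eta$ is bounded on compact subsets of $D$, then \eqref{eq:joint1}
holds.
\end{enumerate}
\end{theo}

Local boundedness cannot be omitted in (iii). For $D=\R$ and $\eta(y)=1/|y|$,
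$y\ne0$, the paths do not converge; see Example~5.4 in \cite{AKU16}.

We turn to general matrices. For a convex function $u$ we denote by
$\nabla^2u$ the density of the absolutely continuous part of its
distributional Hessian, and by $\Delta u$ the trace of $\nabla^2u$.

\paragraph{Condition~(F)}
(i) The set $D$ is bounded and convex, $\sigma(y)$ is invertible for every
$y\in D$, and $\sigma$ and $\sigma^{-1}b$ are bounded on $D$.

(ii) There is a convex function $u\in C(\ol D)$ with $u=0$ on $\partial D$ and
\begin{equation}\label{eq:MA}
\det\nabla^2u\ge\frac1{\det a}\quad\text{a.e.\ in }D.
\end{equation}

For $D=(l,r)$, item (ii) is equivalent to
$\int_l^r(y-l)(r-y)\sigma^{-2}(y)\,dy<\infty$. This is Feller's test for both
endpoints to be accessible for the driftless equation (see Theorem~5.5.29 in
\cite{KS}). We stress that $\sigma$ need not be continuous anywhere and that
$\det a$ need not be locally bounded away from zero.

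\begin{theo}\label{th:matrix}
Assume Condition~(F). Then every sequence of step sizes tending to zero has a
subsequence along which
\begin{equation}\label{eq:joint2}
(\wh H^h,H_D(X^h),X^h)\wto(H_D(Y),H_D(Y),Y)
\end{equation}
for some solution $Y$ of \eqref{eq:sde}. If the solution is unique in law,
then \eqref{eq:joint2} holds as $h\to0$.

If $b=0$, then \eqref{eq:joint2} is accompanied by
$E[\wh H^h]\to E[H_D(Y)]$, and for all $h>0$
\begin{equation}\label{eq:mean}
E[\wh H^h]\le C\Big(\|u\|_\infty+h+h\log\frac{\sup_D\det a}{\det a(x)}\Big),
\end{equation}
where $C$ depends only on $d$.
\end{theo}

After a localization, the condition on $u$ disappears in dimension one.

\begin{corollary}\label{cor:1d}
Let $D=(l,r)$ with $-\infty\le l<r\le\infty$, let $b=0$, and let $\sigma$
satisfy the Engelbert--Schmidt conditions in $D$. Let $I$ be the union of $D$
and its accessible endpoints. If $\sigma$ is bounded on compact subsets of
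$I$, then \eqref{eq:joint2} holds as $h\to0$.
\end{corollary}

\begin{ex}\label{ex:barrier}
Let $D=\{\ell_1>0,\dots,\ell_m>0\}$ be a simplex or a box, with one affine
function $\ell_i$ for each face. Put $\pi=\prod_i\ell_i$ and
$v_i=\nabla\ell_i/\ell_i$. For $0<\theta<1/m$,
\[
\nabla^2(-\pi^\theta)
=\theta\pi^\theta\Big(\sum_iv_iv_i^\top
-\theta\Big(\sum_iv_i\Big)\Big(\sum_iv_i\Big)^{\!\top}\Big)
\ge\theta(1-\theta m)\pi^\theta\sum_iv_iv_i^\top.
\]
The faces through any point of $\ol D$ have linearly independent normals, so
the Cauchy--Binet formula gives $\det\sum_iv_iv_i^\top\ge c\pi^{-2}$. Hence a
multiple of $-\pi^\theta$, with $\theta$ small, satisfies item (ii) of
Condition~(F) whenever
\[
\det a\ge c\,\pi^{2-\eps}\qquad\text{for some }c,\eps>0.
\]
In the unit ball, a multiple of $-(1-|y|^2)^\theta$ works whenever
$\det a(y)\ge c(1-|y|)^{d+1-\eps}$.
\end{ex}

\begin{remark}
Condition~(F) excludes a drift that stays of order one in a direction in which
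the noise vanishes. Some restriction on the drift is necessary, by
Example~\ref{ex:drift}. In dimension one the drift can be removed by a change
of scale; see Section~\ref{sec:bessel}.
\end{remark}

\section{Proof of Theorem~\protect\ref{th:scalar}}\label{sec:scalar}
The following entropy inequality is used for both theorems. It compares the
endpoint of a killed Brownian path with its occupation measure. The point is
that the constant depends neither on the domain nor on the killing rate.

\begin{lemma}\label{lem:entropy}
Let $O\subseteq\R^d$ be open, let $V,G\colon O\to[0,\infty)$ be Borel, and let
$B$ be a Brownian motion started at $y\in O$. Put
$\Pi_s=1_{\{s<H_O(B)\}}\exp(-\int_0^sV(B_v)\,dv)$ and $c_d=4(8\pi)^{d/4}$.
Then, for every $\delta>0$,
\[
E[\Pi_\delta\log^+G(B_\delta)]
\le c_d+\frac1\delta E\int_0^\delta\Pi_sG(B_s)\,ds.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$. Let $g_s$ be the density of
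$N(0,s\,\mathrm{Id})$ and put
$q_s(y,z)=g_s(z-y)E_y[\Pi_s\mid B_s=z]\le g_s(z-y)$.
For bounded $V$, these are the symmetric kernels of a strongly continuous
semigroup $(Q_s)$ of self-adjoint contractions of $L^2(O)$; see Chapter~3 in
\cite{CZ}. In particular,
\[
q_s(y,z)=\big\langle q_{1/8}(y,\cdot),Q_{s-1/4}\,q_{1/8}(z,\cdot)\big\rangle,
\qquad s\in[1/2,1].
\]
The spectral theorem gives $\|\partial_sQ_s\|\le1/s$, and
$\|g_{1/8}\|_2^2=g_{1/4}(0)\le1$. Hence $s\mapsto q_s(y,z)$ is $4$-Lipschitz
on $[1/2,1]$. This remains true for general $V$, because the kernels for
$V\wedge n$ converge pointwise.

Write $q(z)=q_1(y,z)\le1$ and $k(z)=\int_0^1q_s(y,z)\,ds$. We have
$q_s(y,z)\ge q(z)/2$ for $s\in[1-q(z)/8,1]$, and so $k\ge q^2/16$. Wherever
$q>0$, it follows that
\[
\log^+G\le\log^+\frac qk+\log^+\frac{kG}q
\le\sqrt{\frac qk}+\frac{kG}q\le\frac4{\sqrt q}+\frac{kG}q.
\]
Multiply by $q$, integrate, and use $4\int\sqrt q\le4\int\sqrt{g_1}=c_d$.
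\end{proof}

We now embed the scheme into the Brownian motion $B$ of Example~\ref{ex:tc}.
Put $f=\eta^{-2}$ and $\tau_0=0$. On $\{\tau_k<\zeta\}$ let
\[
Z_k=B_{\tau_k},\qquad\tau_{k+1}=\tau_k+\frac h{f(Z_k)},\qquad
\gamma^h_t=\Big(\tau_k+\frac{t-kh}{f(Z_k)}\Big)\wedge\zeta,
\quad t\in[kh,(k+1)h].
\]
On $\{\tau_k\ge\zeta\}$ let $\tau_{k+1}=\infty$ and $\gamma^h_t=\zeta$ for
$t\ge kh$. By the strong Markov property and scaling,
$(B_{\gamma^h_t})_{t\ge0}$ has the law of $\ol X^h$, and we identify the two.
With
\[
A^h_s=\inf\{t\ge0:\gamma^h_t\ge s\},\qquad0\le s\le\zeta,
\]
we have $H_D(X^h)=A^h_\zeta$. Our task is to compare the clocks $A^h$ and $A$.

Call a random variable $U$ \emph{admissible} if $0\le U\le\zeta$, $U<\infty$
and $A_U<\infty$. It need not be a stopping time. For admissible $U$, for
$T>0$ and for a Borel set $S\subseteq D$ put
\[
N_S=\#\{1\le k\le T/h:\ \tau_{k+1}\le U,\ Z_k\in S\}.
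\]
By Lusin's theorem there are increasing compact sets $K_j\subset D$ such that
$f|_{K_j}$ is continuous and the sets $S_j=D\setminus K_j$ decrease to a
Lebesgue null set. Both difficulties, the boundary and the irregularity of
$\eta$, are located in $S_j$.

\begin{lemma}\label{lem:count}
For admissible $U$ and all $T,\eps>0$,
\[
\lim_{j\to\infty}\limsup_{h\to0}P(hN_{S_j}>\eps)=0.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$, $\lambda>0$ and $j$. Let $V=(\theta+e^\lambda1_{S_j})f$,
and let $\Pi$ be as in Lemma~\ref{lem:entropy} with $O=D$. Apply that lemma
conditionally on the past at time $\tau_{k-1}$, with $\delta=h/f(Z_{k-1})$ and
$G=V/f(Z_{k-1})$. This gives
\[
hE\Big[\Pi_{\tau_k}\log^+\frac{V(Z_k)}{f(Z_{k-1})}\Big]
\le c_dh+E\int_{\tau_{k-1}}^{\tau_k}\Pi_sV(B_s)\,ds,
\]
where the expression under the first expectation is zero on
$\{\tau_k\ge\zeta\}$. Since $\int_0^\infty\Pi_sV(B_s)\,ds\le1$, we obtain
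\[
E[\Xi]\le c_dT+1,\qquad\text{where }
\Xi=h\sum_{1\le k\le T/h}\Pi_{\tau_k}\log^+\frac{V(Z_k)}{f(Z_{k-1})}.
\]

Consider the event $\Omega_j=\{\int_0^UV(B_s)\,ds\le1\}$, and suppose that
$N_{S_j}\ge1$. Let $m$ be the largest $k\le T/h$ with $\tau_{k+1}\le U$. On
$\Omega_j$ we have $\Pi_{\tau_k}\ge1/e$ for $k\le m$. Moreover,
$\log V\ge\log f+\log\theta+\lambda1_{S_j}$. The terms $\log f$ telescope, so
\[
e\,\Xi\ge h\sum_{k=1}^m\log\frac{V(Z_k)}{f(Z_{k-1})}
\ge\lambda hN_{S_j}+T\log\theta+h\log\frac{f(Z_m)}{f(x)}.
\]
Here $h/f(Z_m)=\tau_{m+1}-\tau_m\le U$. Thus, on $\Omega_j$,
\[
\lambda hN_{S_j}\le e\,\Xi+T\log\frac1\theta+h\log^+\frac{f(x)U}h.
\]
The last term tends to zero as $h\to0$. Markov's inequality yields
\[
\limsup_{h\to0}P(hN_{S_j}>\eps)
\le P(\Omega_j^c)+\frac{e(c_dT+1)+T\log(1/\theta)+1}{\lambda\eps}.
\]
Since $A_U<\infty$, dominated convergence gives
$\int_0^U(f1_{S_j})(B_s)\,ds\to0$ a.s. Therefore
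$\limsup_jP(\Omega_j^c)\le P(\theta A_U\ge1)$. It remains to let $j\to\infty$,
then $\lambda\to\infty$, and then $\theta\to0$.
\end{proof}

\begin{propo}\label{prop:upper}
For admissible $U$, we have $(A^h_U-A_U)^+\to0$ in probability.
\end{propo}

\begin{proof}
Fix $T$. If $(k+1)h<A^h_U$, then $\tau_{k+1}<U$. Hence
\[
A^h_U\wedge T\le2h+hN_{K_j}+hN_{S_j}.
\]
We have $hN_{K_j}=\int_0^U\varphi_h(s)\,ds$, where $\varphi_h=f(Z_k)$ on
$[\tau_k,\tau_{k+1})$ if $k$ is counted in $N_{K_j}$, and $\varphi_h=0$
elsewhere. On $K_j$ the function $f$ is bounded and bounded away from zero. So
the functions $\varphi_h$ are uniformly bounded, and the intervals in question
have length $O(h)$. If $\varphi_h(s)\ne0$ along a sequence $h\to0$, then the
corresponding points $Z_k\in K_j$ converge to $B_s$. Consequently
$\limsup_h\varphi_h(s)\le f(B_s)$ for $s<U$, and Fatou's lemma gives
$\limsup_hhN_{K_j}\le A_U$. By Lemma~\ref{lem:count},
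$P(A^h_U\wedge T>A_U+\eps)\to0$ for every $\eps>0$. The claim follows because
$T$ is arbitrary and $A_U<\infty$.
\end{proof}

\begin{propo}\label{prop:lower}
Let $\eta$ be bounded on compact subsets of $D$, and let $U$ be a random
variable with $0\le U<\zeta$. Then $A^h_U\to A_U$ in probability.
\end{propo}

\begin{proof}
By Condition~(T), $U$ is admissible, so only the lower bound is needed. There
is a finite random variable $\Lambda$ with $\eta^2(B_s)\le\Lambda$ for
$s\le U$. For $s<U$ define $k(s)$ by $\tau_{k(s)}\le s<\tau_{k(s)+1}$. These
intervals have length at most $\Lambda h$. Fix $n\in\N$ and choose a
continuous $f_j\colon\R^d\to[0,n]$ that equals $f\wedge n$ on $K_j$. On
$\{A^h_U<T\}$,
\[
A^h_U=\int_0^Uf(Z_{k(s)})\,ds
\ge\int_0^Uf_j(Z_{k(s)})\,ds-n\Lambda h(N_{S_j}+2).
\]
As $h\to0$, the last integral differs by $o(1)$ from $\int_0^Uf_j(B_s)\,ds$,
which is at least $\int_0^U((f\wedge n)1_{K_j})(B_s)\,ds$. Let $h\to0$, then
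$j\to\infty$ using Lemma~\ref{lem:count}, and then $n\to\infty$. We get
$P(A^h_U<T\wedge(A_U-\eps))\to0$ for all $T,\eps>0$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scalar}]
(i) Let $U=\zeta$ on $\{A_\zeta<\infty\}$ and $U=0$ otherwise. By
Condition~(T) this is admissible, and Proposition~\ref{prop:upper} gives
$P(A^h_\zeta>A_\zeta+\eps)\to0$ for every $\eps>0$. This implies (i).

(ii) The pairs $(H_D(X^h),\ol X^h)$ are tight along every sequence $h\to0$.
Let $(J,Y')$ be a weak limit point. Then $Y'$ has the law of $Y$, and
$J\ge H_D(Y')$ a.s.\ by lower semicontinuity. By (i),
$P(J>t)\le P(H_D(Y')\ge t)$ for all $t$. Hence $J=H_D(Y')$ a.s.

(iii) Fix $t,\eps>0$. On $\{\gamma_t>\eps\}$ we have $A_{\gamma_t-\eps}<t$,
and on $\{\gamma_t+\eps<\zeta\}$ we have $A_{\gamma_t+\eps}>t$. By
Proposition~\ref{prop:lower}, the same inequalities hold for $A^h$ outside an
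event whose probability tends to zero. Since $0\le\gamma^h_t\le\zeta$, they
imply $|\gamma^h_t-\gamma_t|\le\eps$. The functions $\gamma^h$ are
nondecreasing and $\gamma$ is continuous, so $\gamma^h\to\gamma$ locally
uniformly in probability. Thus $B_{\gamma^h}\to B_\gamma$ in the same sense,
and (ii) applies.
\end{proof}

\section{Proof of Theorem~\protect\ref{th:matrix}}\label{sec:matrix}
Assume Condition~(F). Until the end of the proof of
Proposition~\ref{prop:count} we also assume $b=0$. The letter $C$ stands for
constants that depend only on $d$. Put
\[
f=(\det a)^{-1/d},\quad f_*=\inf_Df>0,\quad M=\|u\|_\infty,\quad
Z_k=X^h_{kh},\quad N=\wh H^h/h.
\]
By \eqref{eq:MA} and the inequality between the arithmetic and geometric
means,
\begin{equation}\label{eq:amgm}
\tr\big(a(z)\nabla^2u(y)\big)\ge\frac{f(y)}{f(z)}
\qquad\text{for a.e.\ $y\in D$ and all $z\in D$.}
\end{equation}
The scheme is no longer a time change of $Y$. The role of the clock $A$ is now
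played by
\[
\Gamma(S)=\sup_{h>0}\,\sup_{y\in D}E_y\int_0^{H_D(X^h)}
1_S(X^h_t)\frac{f(X^h_t)}{f(X^h_{\kappa(t)})}\,dt,
\qquad S\subseteq D\text{ Borel}.
\]

We use Krylov's estimate in the following form (Section~2.2 in
\cite{Krylov}). If $X_t=y+\int_0^t\sigma_s\,dW_s$ with a bounded progressively
measurable integrand, then for all Borel $g\ge0$
\begin{equation}\label{eq:krylov}
E\int_0^{H_D(X)}\det(\sigma_t\sigma_t^\top)^{1/d}g(X_t)\,dt
\le C_D\|g\|_{L^d(D)},
\end{equation}
where $C_D$ depends only on $d$ and the diameter of $D$.

\begin{lemma}\label{lem:cost}
We have $\Gamma(D)\le2M$. If $K_j\subset D$ are Borel sets and the Lebesgue
measure of $D\setminus K_j$ tends to zero, then $\Gamma(D\setminus K_j)\to0$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $v=u\vee(-\delta)$. The mollifications of $v$ are convex
and converge to $v$ locally uniformly in $D$. Their Hessians converge a.e.\ to
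$\nabla^2v$, which equals $\nabla^2u$ on $D\cap\{u>-\delta\}$. For $t>0$ the
law of $X^h_t$ on $\{t<H_D(X^h)\}$ is absolutely continuous. Apply It\^o's
formula to the mollifications up to the exit from a compact subset of $D$, and
pass to the limit with Fatou's lemma. Since $-\delta\le v\le0$, this gives
\[
E_y\int_0^{H_D(X^h)}\tr\big(a(X^h_{\kappa(t)})\nabla^2v(X^h_t)\big)\,dt
\le2\delta.
\]
By \eqref{eq:amgm}, $\Gamma(D\cap\{u>-\delta\})\le2\delta$. Letting
$\delta\downarrow M$ proves the first claim.

The set $L=\{u\le-\delta\}$ is a compact subset of $D$. For a mollification of
$u$, the integral over $L$ of the Hessian determinant is the volume of the
image of $L$ under the gradient. These volumes are bounded, so
$\int_Lf^d\le\int_L\det\nabla^2u<\infty$ by Fatou's lemma. Now
\eqref{eq:krylov} gives
\[
\Gamma(D\setminus K_j)\le2\delta+C_D\Big(\int_{L\setminus K_j}f^d\Big)^{1/d},
\]
and the second claim follows.
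\end{proof}

Lemma~\ref{lem:entropy} says nothing about a step during which the scheme
leaves $D$ and comes back. There will be few such steps, and a rough bound is
enough for them.

\begin{lemma}\label{lem:rough}
Let $O\subset\R^d$ be open, bounded and convex, let $v\colon O\to[-M,0]$ be
convex, and let $\xi$ be standard normal. Then
$E[1_O(\xi)\log^+(\Delta v(\xi)/M)]\le C$.
\end{lemma}

\begin{proof}
Put $s(z)=1\wedge\dist(z,\partial O)$ for $z\in O$. Testing the distributional
Laplacian of $v$ against a cutoff function gives
\[
\int_{\{|w-z|<s(z)/2\}}\Delta v(w)\,dw\le CMs(z)^{d-2}.
\]
Multiply by $s(z)^{2-d}$ and integrate over the points $z\in O$ in a ball of
radius~$2$. Since $s$ is $1$-Lipschitz, Fubini's theorem shows that
$\int_{O\cap Q}s^2\Delta v\le CM$ for every unit ball $Q$. Next, the sets
$\{z\in O\cap Q:\dist(z,\partial O)>\delta\}$ are convex, so their perimeters
do not exceed that of $Q$. By the coarea formula,
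$\{z\in O\cap Q:s(z)<\delta\}$ has volume at most $C\delta$. Summing over a
cover of $\R^d$ by unit balls, we obtain
\[
E[1_O(\xi)s(\xi)^2\Delta v(\xi)]\le CM,\qquad
E[1_O(\xi)\log(1/s(\xi))]\le C.
\]
Finally, $\log^+(\Delta v/M)\le s^2\Delta v/M+2\log(1/s)$.
\end{proof}

For a Borel set $S\subseteq D$, let now $N_S=\#\{1\le k<N:Z_k\in S\}$.

\begin{propo}\label{prop:count}
Let $b=0$. Then \eqref{eq:mean} holds. Moreover, for sets $K_j$ as in
Lemma~\ref{lem:cost},
\begin{equation}\label{eq:rare}
\lim_{j\to\infty}\limsup_{h\to0}hE[N_{D\setminus K_j}]=0.
\end{equation}
\end{propo}

\begin{proof}
For $0\le k<N$, call step $k$ \emph{crossing} if $X^h$ leaves $D$ during
$(kh,(k+1)h]$. Let $\chi_k$ be the indicator that $k<N$ and step $k$ is
crossing. At the first exit within such a step, the process lies on a
supporting hyperplane of $D$, and the remaining increment is symmetric. So the
step ends outside $D$ with conditional probability at least $1/2$. Put
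$\nu_0=0$, and let $\nu_i$ be the time at which the $i$th crossing step ends
($\nu_i=\infty$ if there is none). Then
\begin{equation}\label{eq:geom}
P(\nu_i<\wh H^h)\le2^{-i},\qquad E\sum_k\chi_k\le2.
\end{equation}

Fix $n\in\N$, $\lambda>0$ and $S$. Let $m=(N-1)\wedge n$ and
$N^n_S=\#\{1\le k\le m:Z_k\in S\}$. By telescoping,
\begin{equation}\label{eq:tele}
\lambda N^n_S-\log\frac{f(x)}{f_*}
\le\sum_{k=0}^{m-1}\Big(\lambda1_S(Z_{k+1})+\log\frac{f(Z_{k+1})}{f(Z_k)}\Big).
\end{equation}

\emph{Steps that are not crossing.}
With $g=(1+e^\lambda1_S)f$, the $k$th summand is at most
$\log^+(g(Z_{k+1})/f(Z_k))$. Given the past, $X^h$ is an invertible affine
image of a Brownian motion during step $k$. Let $\rho_k$ be the minimum of
$(k+1)h$ and the first exit time from $D$ after $kh$. By
Lemma~\ref{lem:entropy} with $V=0$, the expected total contribution of these
steps is at most
\[
c_dE[N\wedge n]
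+\frac1hE\sum_{k<N}\int_{kh}^{\rho_k}\frac{g(X^h_t)}{f(X^h_{\kappa(t)})}\,dt.
\]
The intervals $[kh,\rho_k)$ combine to the intervals that lead from the times
$\nu_i<\wh H^h$ to the next exit from $D$. By the Markov property at $\nu_i$
and \eqref{eq:geom}, the last expectation is at most
$2\Gamma(D)+2e^\lambda\Gamma(S)$.

\emph{Crossing steps.}
Write $Z_{k+1}=Z_k+\sqrt h\,\sigma(Z_k)\xi_k$ with $\xi_k$ standard normal,
and put $v_k(z)=u(Z_k+\sqrt h\,\sigma(Z_k)z)$. On $\{k+1<N\}$, inequality
\eqref{eq:amgm} gives $\Delta v_k(\xi_k)\ge hf(Z_{k+1})/f(Z_k)$ a.s. Hence the
$k$th summand in \eqref{eq:tele}, multiplied by $\chi_k$, is at most
\[
\chi_k\Big(\lambda+\log^+\frac Mh\Big)+\log^+\frac{\Delta v_k(\xi_k)}M.
\]
By \eqref{eq:geom} and Lemma~\ref{lem:rough}, the expected total contribution
of these steps is at most $2\lambda+2M/h+CE[N\wedge n]$.

Adding the two bounds and using $\Gamma(D)\le2M$, we arrive at
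\begin{equation}\label{eq:key}
\lambda hE[N^n_S]\le C_0hE[N\wedge n]+6M+2e^\lambda\Gamma(S)
+2\lambda h+h\log\frac{f(x)}{f_*},
\end{equation}
where $C_0$ depends only on $d$. First take $S=D$ and $\lambda=C_0+1$. Since
$N^n_D\ge N\wedge n-1$, the first term on the right can be absorbed into the
left-hand side. Letting $n\to\infty$ gives \eqref{eq:mean}. Inserting this
into \eqref{eq:key} yields
\[
\limsup_{h\to0}hE[N_S]\le\frac{CM+2e^\lambda\Gamma(S)}\lambda.
\]
Take $S=D\setminus K_j$, let $j\to\infty$ using Lemma~\ref{lem:cost}, and then
let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
We now allow a drift. Let $\widetilde X^h$ be the scheme with the same
$\sigma$ and with $b=0$. By Girsanov's theorem and the Cauchy--Schwarz
inequality, every bounded measurable functional $\Phi$ of the path on $[0,T]$
satisfies
\begin{equation}\label{eq:girsanov}
(E[\Phi(X^h)])^2\le e^{T\|\sigma^{-1}b\|_\infty^2}E[\Phi(\widetilde X^h)^2].
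\end{equation}
By Lusin's theorem, the sets $K_j$ in Lemma~\ref{lem:cost} can be chosen
compact and such that the restrictions of $\sigma$ and $b$ to each $K_j$ are
continuous. Fix $T$ and put
$R^h_j=\int_0^T1_{D\setminus K_j}(X^h_{\kappa(t)})\,dt$. From \eqref{eq:rare}
and \eqref{eq:girsanov} we get
\begin{equation}\label{eq:R}
\lim_{j\to\infty}\limsup_{h\to0}P(R^h_j>\eps)=0,\qquad\eps>0.
\end{equation}

The coefficients are bounded, so both schemes are tight. Pass to a subsequence
along which $\widetilde X^h\wto\widetilde Y$ and
$(\wh H^h,H_D(X^h),X^h)\wto(\wh J,J,Y)$. By Skorokhod's representation theorem
we may assume that the second convergence is almost sure. Both $Y$ and
$\widetilde Y$ take values in $\ol D$, because the oscillations within single
steps tend to zero on compact time intervals.

The process $\widetilde Y$ is a bounded martingale. So $u(\widetilde Y)$ is a
nonpositive submartingale and stays at zero after reaching it. As $u<0$ in
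$D$, the process $\widetilde Y$ never returns to $D$ after its exit. For
continuous $\Phi$, inequality \eqref{eq:girsanov} passes to the limit. It
shows that on $[0,T]$ the law of $Y$ is absolutely continuous with respect to
that of $\widetilde Y$. Hence $Y$ does not return to $D$ either.

Let $\varphi$ be $1_D$ or an entry of $a$ or $b$. We claim that, for $t\le T$,
\begin{equation}\label{eq:riemann}
\int_0^t\varphi(X^h_{\kappa(s)})\,ds\to\int_0^t\varphi(Y_s)\,ds
\quad\text{in probability.}
\end{equation}
Choose a continuous $\varphi_j$ with compact support in $D$ such that
$\varphi_j=\varphi$ on $K_j$ and $|\varphi_j|\le\|\varphi\|_\infty$. The claim
is clear for $\varphi_j$. Replacing $\varphi$ by $\varphi_j$ changes the
left-hand side by at most $2\|\varphi\|_\infty R^h_j$. It changes the
right-hand side by at most $2\|\varphi\|_\infty$ times
\[
\int_0^T1_{D\setminus K_j}(Y_s)\,ds\le\liminf_hR^h_j,
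\]
where we used that $D\setminus K_j$ is open. So \eqref{eq:riemann} follows
from \eqref{eq:R}.

We have $X^h_{\kappa(s)}\in D$ exactly for $s<\wh H^h$. Thus
\eqref{eq:riemann} with $\varphi=1_D$ gives $\wh J\wedge T=H_D(Y)\wedge T$ for
all $T$. Lower semicontinuity gives $H_D(Y)\le J\le\wh J$. Therefore
$\wh J=J=H_D(Y)$, and $Y$ is constant after this time. Next, the processes
$X^h-\int_0^\cdot b(X^h_{\kappa(s)})\,ds$ are martingales with quadratic
variation $\int_0^\cdot a(X^h_{\kappa(s)})\,ds$, and all their moments on
$[0,T]$ are bounded in $h$. By \eqref{eq:riemann},
$Y-\int_0^\cdot b(Y_s)\,ds$ is a continuous martingale with quadratic
variation $\int_0^\cdot a(Y_s)\,ds$. Hence $Y$ is a solution of
\eqref{eq:sde}, and \eqref{eq:joint2} is proved.

Finally, let $b=0$. The Markov property at the first grid time after $T$ at
which the scheme is in $K_j$ gives
\[
E[(\wh H^h-T)^+]\le h+hE[N_{D\setminus K_j}]
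+P(\wh H^h>T)\sup_{y\in K_j}E_y[\wh H^h].
\]
Since $\det a$ is bounded away from zero on $K_j$, \eqref{eq:mean} shows that
the upper limit of the last term as $h\to0$ is at most $CM^2/T$. Together with
\eqref{eq:rare}, this gives uniform integrability along every sequence
$h\to0$, and hence the convergence of the means.
\end{proof}

Unbounded domains and inaccessible parts of the boundary are handled by
localization.

\begin{lemma}\label{lem:local}
Let $D$ be open and convex, and let $Y$ be a solution of \eqref{eq:sde}. Let
$D_n\subseteq D$ be open sets containing $x$ such that the equation restricted
to $D_n$ satisfies Condition~(F) and uniqueness in law. Suppose that, for
every $T$, the probability of
\[
\big\{H_{D_n}(Y)\le T,\ Y_{H_{D_n}(Y)}\in\ol{D\setminus D_n}\big\}
\]
tends to zero as $n\to\infty$. Then \eqref{eq:joint2} holds as $h\to0$.
\end{lemma}

\begin{proof}
The schemes for $D_n$ and for $D$ agree up to the grid exit time from $D_n$.
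Apply Theorem~\ref{th:matrix} to $D_n$, in an almost sure representation.
Outside the displayed event there are two cases. If $H_{D_n}(Y)>T$, then for
small $h$ neither scheme has exited by time $T$. Otherwise $Y$ leaves $D_n$ at
a point outside $\ol{D\setminus D_n}$. Then $H_D(Y)=H_{D_n}(Y)$, and for small
$h$ the first grid value outside $D_n$ is also outside $D$. In this case the
two schemes coincide, and $H_D(X^h)$ lies between $H_{D_n}(X^h)$ and
$\wh H^h$. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1d}]
Infinite endpoints are inaccessible. Take $D_n=(l_n,r_n)$, where $l_n=l$ if
$l$ is accessible, and $l_n\downarrow l$ with $l_n\in D$ otherwise. Choose
$r_n$ in the same way. By Feller's test, Condition~(F) holds on $D_n$.
Uniqueness in law holds by the Engelbert--Schmidt theorem. So
Lemma~\ref{lem:local} applies.
\end{proof}

\section{The assumptions cannot be dropped}\label{sec:counter}
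In each of the following examples the coefficients are bounded and locally
Lipschitz in $D$, and $E[H_D(Y)]<\infty$. Nevertheless, the exit times of the
scheme are not even tight in $[0,\infty)$.

\begin{ex}[Coin tossing]
Let $D=(0,1)$ and $x=1/2$. Consider the chain with equally likely steps
$\pm\sqrt h\,\eta(y)$, stopped outside $D$. We construct a smooth
$\eta\colon(0,1]\to(0,1]$ with $\int_0^1\eta^{-2}\le2$, and step sizes
$h_n\to0$, such that the chain with step size $h_n$ is still in $D$ at time
$n$ with probability at least $1/2$. So the result of \cite{KU} on the coin
tossing Euler scheme for the CEV diffusion does not extend to the generality
of Corollary~\ref{cor:1d}.

Start with $\eta_0=1$ and $\delta_1=1/4$. Suppose that $\eta_{n-1}=1$ on
$(0,\delta_n]$. Choose $h_n<\delta_n^2$ such that $m=n/h_n$ is an integer. The
chain for $\eta_{n-1}$ cannot jump over $(0,\delta_n)$. Within $m$ steps, it
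can first enter this interval only at points of a finite set $S$. For small
$\eps$, the finite set
\[
S'=\{s+i\eps\sqrt{h_n}:s\in S,\ i\in\mathbb Z,\ |i|\le m\}
\]
lies in $(0,\delta_n)$. Modify $\eta_{n-1}$ in a neighborhood of $S'$ to get a
smooth $\eta_n\in(0,1]$ with $\eta_n=\eps$ on $S'$. Take the neighborhood
relatively compact in $(0,\delta_n)$, and so small that the integral of
$\eta^{-2}$ grows by at most $2^{-n}$. Choose $\delta_{n+1}<\delta_n/2$ below
this neighborhood.

Let $\eta=\lim_n\eta_n$. Up to time $n$, the chain for $\eta$ with step size
$h_n$ remains in $S'$ once it has entered $(0,\delta_n)$. It is thus a
positive martingale up to that time, and it reaches $[1,\infty)$ by then with
probability at most $1/2$.
\end{ex}

\begin{ex}[A drift towards the boundary]\label{ex:drift}
Again let $D=(0,1)$ and $x=1/2$. For $i\ge3$ let $\beta_i$ be a smooth
probability density supported in a short closed subinterval of
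$(\frac1{i+1/2},\frac1{i-1/2})$. Put
\[
\beta=\sum_{i\ge3}\beta_i,\qquad
\sigma^2(y)=\frac2{2y^{-2}+\beta(y)}\le y^2,\qquad
b=-\frac{\beta\sigma^2}2\in(-1,0].
\]
The increasing function
\[
\psi(y)=\int_0^y\int_z^1(2v^{-2}+\beta(v))
\exp\Big(-\int_z^v\beta\Big)\,dv\,dz
\]
solves $\frac12\sigma^2\psi''+b\psi'=-1$. Counting the supports inside $[z,v]$
gives $\int_z^v\beta\ge1/z-1/v-4$, so that $\psi'\le2e^4+1$. By It\^o's
formula, $E[H_D(Y)]\le\psi(1/2)<\infty$, however short the supports are.

We choose the supports inductively. Suppose that $\beta_3,\dots,\beta_n$ are
given, and omit the other terms for the moment. Then the coefficients are
Lipschitz on $[0,1]$ and vanish at $0$. The solution never reaches $0$, and,
being a supermartingale, it reaches $1$ with probability at most $1/2$. The
Euler paths converge for Lipschitz coefficients, so there is $h_n<1/n$ with
$P(H_D(X^{h_n})>n)>0.4$.

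Apart from the starting point, the finitely many grid values up to time $n$
have absolutely continuous laws on $D$. So there is $\eps_n>0$ such that they
visit any given subset of $D$ of measure at most $\eps_n$ with probability
less than $0.1$. Require that for every $i>n$ the support of $\beta_i$ has
length at most $2^{-i}\eps_n$. For the final coefficients we then have
$P(H_D(X^{h_n})>n)\ge0.3$ for all $n\ge3$.
\end{ex}

\begin{ex}[A driftless equation in the disc]
Let $D$ be the unit disc in $\R^2$ and let $|x|=1/2$. Take the functions
$\sigma$, $b$ and $\psi$ of Example~\ref{ex:drift}, with supports to be chosen
anew. For $z\in D$ and $y=1-|z|$, let $a(z)$ have the eigenvalue $\sigma^2(y)$
in the radial direction and $y^2+2|z||b(y)|$ in the tangential direction. Near
the origin, $a(z)=y^2\,\mathrm{Id}$.

The solution of $dY_t=a^{1/2}(Y_t)\,dW_t$ does not hit the origin. The process
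$1-|Y|$ has diffusion coefficient $\sigma$ and drift at most $b$. Hence
$E[H_D(Y)]\le\psi(1/2)$. If only finitely many $\beta_i$ are kept, then
$a^{1/2}$ is Lipschitz on $\ol D$ and vanishes on $\partial D$, so the
solution never exits. The induction of Example~\ref{ex:drift} again gives
$P(H_D(X^{h_n})>n)\ge0.3$. Thus Theorem~\ref{th:scalar} does not extend to
general matrices, and item (ii) of Condition~(F) cannot be replaced by
$E[H_D(Y)]<\infty$.
\end{ex}

\section{Applications}\label{sec:appl}
\subsection{CEV diffusion}
Let $D=(0,\infty)$ and consider
\begin{equation}\label{eq:cev}
dY_t=\mu Y_t\,dt+cY_t^p\,dW_t,\qquad\mu\in\R,\ c>0,\ p\in[0,1).
\end{equation}
On $D_n=(0,n)$ the ratio of the drift and the diffusion coefficient is
bounded, and $\int_0^ny^{1-2p}\,dy<\infty$. The coefficients are locally
Lipschitz in $D$, and $Y$ does not explode. Lemma~\ref{lem:local} therefore
gives the answer to the question of \cite{CK}.

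\begin{corollary}
For \eqref{eq:cev}, the convergence \eqref{eq:joint2} holds as $h\to0$. In
particular, the time at which the linearly interpolated Euler scheme hits zero
converges weakly to the absorption time of $Y$.
\end{corollary}

At a nondegenerate boundary, observing the scheme on the grid delays the exit
and causes a bias of order $\sqrt h$ (see \cite{Gobet} and \cite{GM}). For the
CEV diffusion both the order and the sign are different.

\begin{propo}\label{prop:bias}
Let $\mu=0$, $c=1$ and $p\in(1/2,1)$. For all $x,\lambda>0$, as $h\to0$,
\[
E[e^{-\lambda\wh H^h}]=E[e^{-\lambda H_D(Y)}]
\Big(1+\lambda\,\frac{p(2p+1)}{2(1-p)}\,h\log\frac1h\Big)+O(h).
\]
\end{propo}

In the sense of Laplace transforms, the scheme is thus absorbed too early by
$\frac{p(2p+1)}{2(1-p)}\,h\log\frac1h$.

\begin{proof}
In this proof, constants depend only on $p$ and $\lambda$, except in the last
line. Put $q=2(1-p)\in(0,1)$, $r=h^{1/q}$ and $\eps=\eps(y)=hy^{-q}=(r/y)^q$.
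The transition operator of the scheme at $y>0$ is
$Q\varphi(y)=E[\varphi(y(1+\sqrt\eps\,\xi))]$, with $\xi$ standard normal.

Let $\psi(y)=E_y[e^{-\lambda H_D(Y)}]$, with $\psi=1$ on $(-\infty,0]$. On $D$
it solves $\psi''=2\lambda y^{q-2}\psi$. It is a multiple of
$\sqrt y\,K_{1/q}(2\sqrt{2\lambda}\,y^{q/2}/q)$, where $K_{1/q}$ is the
modified Bessel function. So $\psi$ and $\psi'$ decay faster than any power.
Integrating the equation once, and differentiating it, we find
$|\psi^{(j)}(y)|\le Cy^{q-j}$ for $1\le j\le6$. With $\alpha=\lambda p(2p+1)$,
\begin{equation}\label{eq:psi4}
\tfrac18y^{4p}\psi^{(4)}
=\tfrac\alpha2y^{-q}\psi-\lambda py^{1-q}\psi'+\tfrac{\lambda^2}2\psi
=\tfrac\alpha2y^{-q}\psi+O(1).
\end{equation}
Put $\ell(y)=\log(1+y^+/r)$ and $\Psi=\psi(1+\alpha h\ell)$. We claim that
\begin{equation}\label{eq:defect}
|Q\Psi(y)-e^{\lambda h}\Psi(y)|\le Ch^2+Ch(\eps(y)\wedge1)^2,\qquad y>0.
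\end{equation}
We have $|\Psi(z)-1|\le Ch(1+|z|/r)$ for all $z$. This proves
\eqref{eq:defect} for $y\le r$, where the standard deviation of a step is at
most $r$.

Let $y>r$, so that $\eps<1$. Suppose that a function $\varphi$ satisfies
$|\varphi^{(j)}|\le\Lambda y^{-j}$ on $[y/2,3y/2]$ for $1\le j\le2m$, and
$|\varphi(y(1+s))-\varphi(y)|\le\Lambda(1+|s|)$ for all real $s$. Splitting at
$\sqrt\eps\,|\xi|=1/2$ shows that $Q\varphi(y)$ differs by $O(\Lambda\eps^m)$
from the expectation of the Taylor polynomial of order $2m-1$.

Take $\varphi=\psi$, $m=3$ and $\Lambda=Cy^q=Ch/\eps$. By \eqref{eq:psi4},
\[
Q\psi-e^{\lambda h}\psi=\tfrac\alpha2h\eps\psi+O(h^2+h\eps^2).
\]
Next take $\varphi=\psi\ell$, $m=2$ and $\Lambda=C(1+y^q\ell(y))$. Since
$\eps\ell$ is bounded, $\Lambda\eps^2=O(h+\eps^2)$. Moreover,
$\eps y^2\psi'\ell'=O(h)$, $y^2\ell''=-1+O(\eps)$ and $h\psi\ell=O(1)$. Hence
\[
Q(\psi\ell)-e^{\lambda h}\psi\ell=-\tfrac12\eps\psi+O(h+\eps^2).
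\]
The leading terms cancel in $\Psi$, and \eqref{eq:defect} follows.

We also need the bound
\begin{equation}\label{eq:eps}
E\sum_{0\le kh<\wh H^h}(\eps(X^h_{kh})\wedge1)^2\le C.
\end{equation}
Let $v(y)=1-(1+y^+/r)^{-q}\in[0,1]$. Taylor's formula and the Gaussian tail
bound give $Qv-v=\frac12\eps y^2v''+O(\eps^3)$ for $\eps<1$. So there are
$\eps_0,c_0>0$ with $Qv-v\le-c_0\eps^2$ whenever $\eps\le\eps_0$. A step with
$\eps>\eps_0$ ends outside $D$ with probability at least
$P(\xi\le-\eps_0^{-1/2})$. Thus the expected number of such steps is bounded.
Summing $Qv-v$ along the chain now gives \eqref{eq:eps}.

The function $\Psi$ is bounded and equals $1$ outside $D$. Therefore
\[
E[e^{-\lambda\wh H^h}]-\Psi(x)
=E\sum_{0\le kh<\wh H^h}e^{-\lambda(k+1)h}(Q\Psi-e^{\lambda h}\Psi)(X^h_{kh}),
\]
which is $O(h)$ by \eqref{eq:defect} and \eqref{eq:eps}. Finally, for fixed
$x$ we have $\Psi(x)=\psi(x)(1+\frac\alpha qh\log\frac1h)+O(h)$.
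\end{proof}

\subsection{Squared Bessel processes and other equations with drift}
\label{sec:bessel}
Consider $dZ_t=b(Z_t)\,dt+\sigma(Z_t)\,dW_t$ in an open interval. Suppose that
$\sigma$ is locally bounded and has no zeros, and that $(1+|b|)/\sigma^2$ is
locally integrable. If $s$ is the scale function, then $s(Z)$ solves
\eqref{eq:1d} with $\eta=(s'|\sigma|)\circ s^{-1}$. This function is locally
bounded and satisfies the Engelbert--Schmidt conditions (see Section~5.5 in
\cite{KS}). By Theorem~\ref{th:scalar}, the exit time $H_D(X^h)$ of the Euler
scheme for $s(Z)$ converges weakly to the exit or explosion time of $Z$. This
includes the time at which a squared Bessel process of any dimension
$\delta<2$ hits zero.

\subsection{Wright--Fisher and SABR models}
The Wright--Fisher diffusion with $d+1$ alleles and genic selection lives in
the simplex $D=\{y_0,\dots,y_d>0\}$, where $y_0=1-y_1-\dots-y_d$. Its
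coefficients are $a_{ij}(y)=y_i(\delta_{ij}-y_j)$ and $b=a\vartheta$ with
$\vartheta\in\R^d$. Here $\det a=y_0y_1\cdots y_d$. The matrix
$\sigma=a^{1/2}$ is smooth in $D$, and $\sigma^{-1}b=\sigma\vartheta$ is
bounded. By Example~\ref{ex:barrier} and Theorem~\ref{th:matrix}, the grid
exit time of the Euler scheme converges weakly to the first time at which an
allele is lost.

The SABR model in $D=(0,\infty)^2$ is
\[
dS_t=V_tS_t^p\,dW^1_t,\qquad
dV_t=\nu V_t\big(\rho\,dW^1_t+\sqrt{1-\rho^2}\,dW^2_t\big),
\]
with $p\in[0,1)$, $\nu>0$ and $|\rho|<1$. On $D_n=(0,n)\times(1/n,n)$ we have
$\det a(s,v)\ge c_ns^{2p}$, so Condition~(F) holds by
Example~\ref{ex:barrier}. On a finite time interval, the paths of $S$, $V$ and
$1/V$ are bounded. By Lemma~\ref{lem:local}, the Euler scheme approximates the
path of $(S,V)$ jointly with the time at which $S$ is absorbed at zero.

\end{document}
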